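\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}_{\mathrm u}}
\newcommand{\ALG}{\textnormal{ALG}}
\newcommand{\sh}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\smallskip\par\noindent\textbf{#1}\ }

\begin{document}

\title{On-line Chain Partitions of Semi-orders with Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spoiler presents unit intervals, no more than $w$ of them pairwise
intersecting. Algorithm has to put each interval, as it arrives, into a chain
of pairwise disjoint intervals. First-Fit needs at most $2w-1$ chains, and
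whether any strategy does better has been open since the work of Chrobak and
\'Slusarek in 1988. The best known lower bound was $\lceil\frac32w\rceil$.
We show that neither bound has the right leading constant. There is an
$\varepsilon>0$ and a deterministic strategy for Algorithm that uses at most
$(2-\varepsilon)w$ chains, while Spoiler can force
$\lfloor(\frac32+\frac1{30000})w\rfloor$ chains.
\end{abstract}

\maketitle

\section{Introduction}

In the on-line chain partition game Spoiler builds an order of width at most
$w$ by adding one element in each round. Algorithm has to place this element
into a chain before the next round starts, and may never move it. Both players
know $w$. Off-line, $w$ chains would suffice by Dilworth's Theorem. The
\emph{value} of the game is the least number of chains that Algorithm can
guarantee on-line.

Kierstead~\cite{Kie81} proved that the value is finite, and Bosek and
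Krawczyk~\cite{BK21} bounded it by $w^{O(\log\log w)}$. Sharper results are
known for orders defined by intervals; see the survey~\cite{survey}. Here
$x<y$ means that the interval of $x$ lies wholly to the left of the interval of
$y$, and the order is a \emph{semi-order} if the intervals can be taken to have
length one. For interval orders the value is $3w-2$, by Kierstead and
Trotter~\cite{KT81}. Chrobak and \'Slusarek~\cite{CS88} obtained the same value
for the game \emph{with representation}, in which Spoiler has to show the
intervals themselves. For semi-orders the value is $2w-1$, and Felsner, Kloch,
Matecki and Micek~\cite{FKMM} proved that it drops to
$\lfloor\frac{1+\sqrt5}2w\rfloor$ when each element is maximal at the moment of
its arrival.

The case left open is that of semi-orders with representation, also known as
on-line coloring of unit intervals. We write $\val(w)$ for its value. Chrobak
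and \'Slusarek~\cite{CS88} showed that First-Fit uses $2w-1$ chains in the worst
case. No better strategy has been found for any $w$, and the question whether
one exists is repeated in~\cite{BC23,CM25}. Epstein and Levy~\cite{EL05} proved
$\val(w)\geq\lfloor\frac32w\rfloor$. Bir\'o and Curbelo~\cite{BC23} raised this
to $\lceil\frac32w\rceil$ for $w>1$, so First-Fit is optimal for $w\leq3$.
Curbelo and Malko~\cite{CM25} showed that it is also optimal for $w=4$ if
Spoiler may use any intervals none of which contains another. If the lengths
may vary in $[1,\sigma]$, where $\sigma>1$, then $(\frac53-o(1))w$ chains can be
forced~\cite{short}, but that result does not cover $\sigma=1$.

Both classical bounds are short, and we recall them. Identify a closed unit
interval with its left end, which we call a \emph{point}, and think of chains as
\emph{colors}. Two points are incomparable, or \emph{in conflict}, if their
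distance is at most $1$. A new point is in conflict with at most $w-1$ points on
each side, so one of $2w-1$ colors is always free. For the lower bound let
$k=\lfloor w/2\rfloor$. Spoiler plays as follows.
\begin{enumerate}[label=(\arabic*)]
\item Present $k$ points at $0$.
\item Present the midpoint of $G=(1,2)$. If it gets a color from step~(1),
replace $G$ by its right half, and otherwise by its left half. Repeat until $k$
points have received new colors. These points lie to the left of $G$, and the
other points of this step lie to its right.
\item Present $w-k$ points in $G-1$. They need $w-k$ further colors.
\end{enumerate}

We improve the leading constant of both bounds.

\begin{theorem}\label{thm:main}
There is an $\varepsilon>0$ such that for every $w\geq1$
\[
\Big\lfloor\Big(\frac32+\frac1{30000}\Big)w\Big\rfloor
\;\leq\;\val(w)\;\leq\;(2-\varepsilon)\,w.
\]
\end{theorem}

So First-Fit is not optimal, even asymptotically. Also, seeing the intervals
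saves Algorithm a constant fraction of the chains on semi-orders, whereas it
saves nothing on interval orders.

We do not determine the true constant. Our $\varepsilon$ is very small and we
do not compute it. The strategy for Algorithm uses the knowledge of $w$ and the
fact that the lengths are equal. The lower bound of course remains valid
without these two assumptions.

\section{Semi-orders with Representation}

\subsection{Outline}
Section~\ref{ssec:basic} fixes notation and records a counting identity.

The strategy for Spoiler is given in Section~\ref{ssec:lower}. With about
$\frac32w$ colors there is room for just three disjoint sets of about $w/2$
colors. We exhibit patterns of such sets, spread far apart along the line, from
which Spoiler wins. Then we show that Algorithm cannot avoid all of them.

The strategy for Algorithm is given in Section~\ref{ssec:upper}. It imitates a
random choice among the legal colors, with two modifications: it spares colors
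that are scarce nearby, and it has a bias of period two along the line. The
first modification ensures that if the colors run out at $y$, then they nearly
run out at $y-1$ and $y+1$ as well. The second ensures that they cannot nearly
run out along a long progression $y,y+1,y+2,\ldots$

\subsection{Basic Facts}\label{ssec:basic}
The intervals $[i,i+1)$, $i\in\Z$, are called \emph{rows}. The bound on the
width says that every closed interval of length $1$ contains at most $w$ points.

We may assume that no point is an integer and that no two points differ by an
integer. Indeed, order the points by their fractional parts, breaking ties
first by decreasing integer part and then by time. Algorithm can assign on-line
new, distinct fractional parts in $(0,1)$ that respect this order. This changes
no conflict.

Algorithm has a fixed set of $C\leq2w$ colors, and we put $e=2w-C$. Spoiler
\emph{wins} if he presents a point for which no color is legal. A \emph{play} is
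a finite sequence of legally colored points of width at most $w$. The word
\emph{point} is reserved for presented points; an arbitrary real number is a
\emph{location}.

For a set $J$ of locations let $n_t(J)$ be the number of points in $J$ at time
$t$, let $\Gamma_t(J)$ be the set of their colors, and let $f_t(J)$ be the number
of points presented in $J$ after time $t$. An omitted subscript refers to the
end of the play. The \emph{window} of a location $y$ is $W(y)=(y-1,y+1)$. Define
\begin{align*}
V_t(y)&=\text{the set of colors not in }\Gamma_t(W(y)),&
a_t(y)&=|V_t(y)|,\\
r_t(y)&=n_t(W(y))-|\Gamma_t(W(y))|,&
u(y)&=2w-n(W(y)).
\end{align*}
We call $a_t(y)$ the \emph{level} of $y$. A point is a \emph{repeat} in $W(y)$
if it lies in $W(y)$ and receives a color already present there. Thus $r_t(y)$
counts repeats. The \emph{list} $L(x)$ of a point $x$ is the set of colors legal
for $x$ when it is presented.

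\begin{fact}\label{fact:basic}
For every location $y$ and every time $t$,
\begin{equation}\label{eq:level}
a_t(y)+e=f_t(W(y))+u(y)+r_t(y),
\end{equation}
and all terms are non-negative. Fewer than $|L(x)|+e$ points of $W(x)$ are
presented after a point $x$. A row contains at most $h+e$ points with
$|L(x)|\leq h$.
\end{fact}

\begin{proof}
The identity restates $a_t(y)=C-n_t(W(y))+r_t(y)$. For the second statement
apply it to $y=x$ just before $x$ is presented. For the third, apply the second
to the earliest such point in the row.
\end{proof}

\subsection{The Lower Bound}\label{ssec:lower}
Put
\[
d=C+1-w,\qquad k=w-d,\qquad \lambda=d-k=2(C+1)-3w.
\]
Then $w=2k+\lambda$ and $C+1=2d+k=3k+2\lambda$.

\begin{proposition}\label{prop:lower}
If $1\leq\lambda\leq w/15000$, then Spoiler wins against $C$ colors.
\end{proposition}

This gives the lower bound of Theorem~\ref{thm:main}. Indeed, for
$C+1=\lfloor(\frac32+\frac1{30000})w\rfloor$ we have $\lambda\leq w/15000$, and
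if $\lambda\leq0$ then the strategy from the introduction already wins.

Spoiler uses only the bisection step of Epstein and Levy~\cite{EL05}. A
\emph{gate} is a non-empty open interval $G\subseteq(0,\frac12)$ such that
$G+\Z$ contains no point. It divides the points into \emph{compartments}, where
$H_j$ consists of the points between $G+j$ and $G+j+1$. In a \emph{move at $j$}
Spoiler presents the midpoint of $G+j$. Having seen its color, he replaces $G$
by one of its halves. In this way he \emph{sends} the new point \emph{left},
into $H_{j-1}$, or \emph{right}, into $H_j$.

Among the earlier points, the new one is in conflict with exactly those of
$H_{j-1}\cup H_j$. Hence $r$ consecutive moves at $j$ respect the bound on the
width provided that $H_{j-1}\cup H_j$ had width at most $w-r$ before them.

We write $\sh PQ$ for the number of colors common to two sets of points $P$ and
$Q$. Two compartments are \emph{separated} if their indices differ by an odd
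number not exceeding $15$, all compartments between them are empty, and no point
of one is in conflict with a point of the other. The next four facts also hold
with left and right interchanged.

\begin{fact}\label{fact:copy}
Let $P=H_i$ and $H_j$ be separated, with $i<j$ and $|P|=k$. Spoiler can either
win or, adding points only to $H_i,\ldots,H_{j-1}$, achieve that
$|H_{j-1}|=k$, that $\sh P{H_{j-1}}\geq k-7\lambda$, and that $H_{j-1}$ and
$H_j$ are separated.
\end{fact}

We say that Spoiler \emph{copies} $P$ to $H_{j-1}$.

\begin{proof}
If $j=i+1$ there is nothing to do. Otherwise Spoiler makes $\lambda$ moves at
$i+1$ and sends the points left, so that $|H_i|=d$. Then he moves at $i+2$,
sending points with colors of $H_i$ right and all others left, until
$|H_{i+1}|=d$ or $|H_{i+2}|=k$. This takes fewer than $w$ moves.

In the first case $H_i\cup H_{i+1}$ has width $d$ and carries $2d$ colors, so
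$k$ moves at $i+1$ win. In the second case $H_{i+2}$ has at least $k-\lambda$
colors of $P$ and has no conflict with $H_{i+3}$. At most seven such steps
reach $H_{j-1}$.
\end{proof}

The next fact is a version, for many colors at once, of the way a single color
is blocked in the strategy of Bir\'o and Curbelo~\cite{BC23}.

\begin{fact}\label{fact:trap}
Let $H_{j-1}$ and $H_j$ be separated, with $|H_{j-1}|=k$, $|H_j|=s\leq k$ and
$\sh{H_{j-1}}{H_j}\leq\pi$. Suppose that $H_j\cup H_{j+1}$ has width at most $k$
and that
\[
\sh{H_{j-1}}{H_{j+1}}\geq k-s+\lambda+2\pi.
\]
Then Spoiler wins.
\end{fact}

\begin{proof}
We may assume $\pi=\sh{H_{j-1}}{H_j}$. The displayed inequality implies
$\lambda+2\pi\leq k$. Spoiler makes $\lambda+\pi$ moves at $j$ and sends the
points left. Now $|H_{j-1}|=d+\pi$, and at most
$d+\pi-(k-s+\lambda+2\pi)=s-\pi$ colors of $H_{j-1}$ are absent from $H_{j+1}$.

Next he moves at $j+1$, sending points with colors of $H_{j-1}$ right and all
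others left, until $|H_j|=d+\pi$. This takes at most $(s-\pi)+(d+\pi-s)=w-k$
moves, which is allowed.

An antichain in $H_{j-1}\cup H_j$ that meets both compartments consists of new
points of $H_{j-1}$ and old points of $H_j$. It has at most
$\lambda+\pi+s\leq d+\pi$ elements. So $H_{j-1}\cup H_j$ has width $d+\pi$, and
it carries $2d+\pi$ colors. Spoiler makes $k-\pi$ moves at $j$, which forces
$2d+k=C+1$ colors.
\end{proof}

\begin{fact}\label{fact:three}
Let $P,Q,R$ be compartments of size $k$, in this order, with $Q$ separated from
both $P$ and $R$. If $\sh PQ\leq\pi$ and $\sh PR\geq2\pi+29\lambda$, then
Spoiler wins.
\end{fact}

\begin{proof}
Spoiler copies $P$ and $R$ to the two compartments next to $Q$. The copy of $P$
shares at most $\pi+7\lambda$ colors with $Q$. It shares at least
$2\pi+15\lambda=\lambda+2(\pi+7\lambda)$ colors with the copy of $R$.
Fact~\ref{fact:trap} applies with $s=k$.
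\end{proof}

\begin{fact}\label{fact:four}
Let $P$, $Q=H_i$, $H_j$, $R$ be compartments, in this order, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ is separated from $Q$, and $H_j$ is separated from $R$;
\item $j-i$ is odd, $5\leq j-i\leq15$, and $H_{i+1},\ldots,H_{j-2}$ are empty;
\item $|P|=|Q|=|R|=|H_{j-1}\cup H_j|=k$, and all colors of $H_{j-1}$ occur in $R$;
\item $\sh PQ$, $\sh PR$ and $\sh{H_j}R$ are at most $\pi$.
\end{enumerate}
If $|H_j|\geq5\pi+60\lambda$, then Spoiler wins.
\end{fact}

\begin{proof}
Let $s=|H_j|$, $\alpha=2\pi+22\lambda$ and $\beta=3\pi+38\lambda$, so that
$\alpha+\beta\leq s$. Spoiler copies $R$ to $R'=H_{j+1}$. Each of $P$ and $H_j$
shares at most $\pi+7\lambda$ colors with $R'$. Call a color \emph{neutral} if
it occurs in neither $P$ nor $R'$. There are at most $k+\pi+9\lambda$ neutral
colors.

Spoiler now moves at $j-1$. He sends right all points with colors of $R'$ and
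the first $\beta$ points with neutral colors. All other points go left. He stops
when $\alpha$ new points have colors of $R'$ or when $|H_{j-2}|=k$. This takes at
most $k+s$ moves, which is allowed since $H_{j-2}\cup H_{j-1}$ had $k-s$ points.

Suppose that $\alpha$ new points have colors of $R'$. At most $s$ points went
right, and they have no conflict with $H_j$. So $H_{j-1}\cup H_j$ still has
width at most $k$. Moreover,
\[
\sh{R'}{H_{j-1}}\geq k-s-7\lambda+\alpha=k-s+\lambda+2(\pi+7\lambda),
\]
and the mirror image of Fact~\ref{fact:trap} applies.

Otherwise $|H_{j-2}|=k$. At most $k+\pi+9\lambda-\beta=k-2\pi-29\lambda$ colors
of $H_{j-2}$ are neutral, and the rest occur in $P$. Then Fact~\ref{fact:three}
applies to $P,Q,H_{j-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Spoiler plays the following phases. Whenever Fact~\ref{fact:three} or
Fact~\ref{fact:four} applies with respect to some gate, he leaves the plan and
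wins. So we may assume that these facts do not apply before the last phase.

\head{Phase 1.}
Spoiler makes $k$ moves at $0$ and sends the points right. They form $B=H_0$.
Then he moves at $-1$, sending points with colors of $B$ left and all others
right, until $A=H_{-1}$ has $k$ points. The compartments $A$ and $B$ are
separated, and $\sh AB=0$.

Let $G_0$ be the gate at this moment. All later gates lie in $G_0$, so $A$ and
$B$ remain $H_{-1}$ and $H_0$. At any time Spoiler may switch to a \emph{low}
gate, close to the left end of $G_0$, or to a \emph{high} gate, close to its
right end. A point presented by a move at $j$ after Phase~1 belongs to $H_j$ for
a low gate and to $H_{j-1}$ for a high gate.

\head{Phase 2.}
Fix a set $S$ of $w$ colors containing those of $A\cup B$. Spoiler moves at $16$,
sending points with colors in $S$ left and all others right, until $F=H_{15}$
has $k$ points. At most $C-w=d-1$ points go right. Fact~\ref{fact:three} for
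$A,B,F$ gives $\sh AF\leq29\lambda$. Hence $\sh BF\geq k-30\lambda$.

\head{Phase 3.}
Keeping the gate, Spoiler makes $k$ moves at $15$. The new points form a set $T$
in conflict with all of $F$. For a low gate $T=H_{15}$, so
Fact~\ref{fact:three} can be used for $A,B,T$. We get
\[
\sh BT\leq30\lambda,\qquad \sh AT\leq29\lambda.
\]

\head{Phase 4.}
Spoiler takes a high gate, so that $T=H_{14}$. He makes $k$ moves at $11$,
sending points with colors of $T$ left and all others right. Let $X$ be the set
of these $k$ points. By Fact~\ref{fact:four} for $A,B,H_{11},T$ with
$\pi=29\lambda$, at most $205\lambda$ colors of $X$ are missing from $T$. Hence
\[
\sh AX\leq234\lambda,\qquad \sh BX\leq235\lambda.
\]

\head{Phase 5.}
Spoiler takes a high gate and makes $k$ moves at $14$. The new points form a set
$Z$ in conflict with all of $T$. For a low gate $B=H_0$, $X=H_{11}$ and
$Z=H_{14}$, so the mirror image of Fact~\ref{fact:three} can be used for
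$Z,X,B$. We get
\[
\sh XZ\leq205\lambda,\qquad \sh BZ\leq439\lambda.
\]

\head{Phase 6.}
Spoiler takes a high gate $G_1$, so that $X=H_{10}$ and $Z=H_{13}$. He makes $k$
moves at $5$, sending points with colors of $X$ left and all others right. Let
$Y$ be the set of these $k$ points. By Fact~\ref{fact:four} for $A,B,H_5,X$ with
$\pi=234\lambda$, at most $1230\lambda$ colors of $Y$ are missing from $X$.
Hence $\sh BY\leq1465\lambda$.

\head{Phase 7.}
Spoiler takes a gate inside $G_1$ and close to its left end. Then $B=H_0$,
$Y=H_5$, $X=H_{10}$, $Z=H_{13}$, and the compartments between these are empty.
For $\pi=1465\lambda$ we have
\[
|X|=k\geq7499\lambda>5\pi+60\lambda.
\]
Spoiler wins by Fact~\ref{fact:four} for $B,Y,X,Z$.
\end{proof}

\subsection{The Upper Bound}\label{ssec:upper}

\begin{proposition}\label{prop:upper}
There is a $\delta>0$ such that for all large $w$ Algorithm has a strategy with
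$2w-\lfloor\delta w\rfloor$ colors.
\end{proposition}

Together with the bound $2w-1$ for the finitely many remaining values of $w$,
this gives the upper bound of Theorem~\ref{thm:main}.

The strategy depends on an integer $N\geq12$ and on integer \emph{thresholds}
$m_0>m_1>\dots>m_{2N-1}>0$, which are chosen at the end of the proof. We first
define a probability distribution on the list of a new point $x$, assuming that
this list is not empty.

Let $m(x)$ be the largest threshold not exceeding $|L(x)|/4$. Delete from $L(x)$
the current set $V_t(y)$ of every location $y\in W(x)$ whose current level is at
most $m(x)$. The remaining colors form the set $A(x)$ of \emph{allowed} colors.
If there is no such threshold, put $m(x)=0$ and $A(x)=L(x)$. The sets
$L(x)\cap V_t(y)$ with $x\leq y<x+1$ are nested, and so are those with
$x-1<y\leq x$. Therefore
\begin{equation}\label{eq:allowed}
|L(x)\setminus A(x)|\leq2m(x)\leq|L(x)|/2.
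\end{equation}

Among the intervals $(x+k,x+k+1)$, where $k$ is an integer and $-N\leq k<N$,
call those with $\lfloor x\rfloor+k$ odd \emph{marked}. Let $B(x)$ be the set of
allowed colors that do not yet occur in a marked interval. The point $x$ is
\emph{biased} if $|B(x)|\geq w/10$. For a biased point let $\mu_x$ be the mixture
of the uniform distributions on $B(x)$ and on $A(x)$, with weights $\frac45$ and
$\frac15$. For other points let $\mu_x$ be uniform on $A(x)$. In both cases
\begin{equation}\label{eq:mu}
\frac1{10w}\leq\mu_x(c)\leq\frac{20}{|L(x)|}\qquad\text{for all }c\in A(x).
\end{equation}

Algorithm cannot just draw the colors from $\mu_x$, because Spoiler may repeat
an attack along the line until he is lucky. Instead it makes deterministic
choices that look random to a family of local tests.

A \emph{region} is a union of $D=2N+5$ consecutive rows. When we work in a
region, time counts only the points presented in it, so it never exceeds $Dw$.
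A location is \emph{pinned} at time $s$ if it is an integer or differs by an
integer from one of the first $s$ points of the region. No later point lies at
such a location. A set of colors is \emph{simple} at time $s$ if it is a Boolean
combination of at most $N+1$ sets $\Gamma_s(J)$, where the $J$ are intervals in
the region.

A \emph{test} assigns a set of colors $S(x)$ to each point $x$ of the region,
before $x$ is colored. We use the following tests; $S(x)$ is empty wherever it
is not specified.
\begin{enumerate}[label=(T\arabic*)]
\item Given a time $s$, a set $S$ simple at time $s$, and an open interval $J$
in the region with ends pinned at time $s$, put $S(x)=S$ for the points $x\in J$
presented after time $s$.
\item Given a time $s$, a set $S$ simple at time $s$, and a positive integer
$h\leq C$, consider the points $x$ presented after time $s$ with $|L(x)|\geq h$.
For these let $S(x)$ consist of the colors of $S$ not yet given to such a point.
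\item Given a row and a positive integer $\rho\leq w$, for $x$ in this row let
$S(x)$ consist of the colors of the following earlier points: the last $\rho$
points of the region, the $\rho$ nearest points on each side of $x-2$, and the
$\rho$ nearest points on each side of $x+2$. If $x$ receives one of these at
most $5\rho$ colors, it is a \emph{$\rho$-echo}.
\item Given a row, for $x$ in this row let $S(x)$ be the set $Z(x)$ of colors
that do not yet occur in $(x-N,x+N)$. If $x$ receives such a color, it is
\emph{novel}.
\item Given a row, put $S(x)=A(x)\setminus B(x)$ for its biased points.
\end{enumerate}
For fixed $N$ a test is described by a bounded number of integers of size
$O(w)$, since pinned locations and sets $\Gamma_s(J)$ can be named through the
arrival times of points. A description that is meaningless in a given play
stands for the empty test. So every region has a list of $M=w^{O(1)}$ tests,
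fixed before the game.

A play is \emph{balanced} if for every region, every test and every interval of
time, the number of points $x$ that receive a color from $S(x)$ differs from
$\sum_x\mu_x(S(x))$ by at most $w^{2/3}$.

We keep the play balanced with an exponential potential, as in the method of
pessimistic estimators~\cite{Rag88}. To avoid any dependence on the number of
points we split the potential into local factors. This idea is taken from work
on the distributed Local Lemma~\cite{BMU19,BGR20}.

For a test and a colored point $x$, let $\xi(x)=1-\mu_x(S(x))$ if the color of
$x$ is in $S(x)$, and $\xi(x)=-\mu_x(S(x))$ otherwise. For a region $R$ let
$\Phi_R$ be the average, over its $M$ tests and both signs, of
\[
\prod_{x\in R}\big(1\pm w^{-1/2}\xi(x)\big).
\]
Initially $\Phi_R=1$. For a row $j$ of $R$, let $\varphi_{j,R}$ be the product of
the factors by which $\Phi_R$ has changed when points of row $j$ were colored.

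\head{Algorithm \ALG:}
Give a new point $x$ in row $j$ a color from $A(x)$ that minimizes the resulting
value of $\sum_R\varphi_{j,R}$, the sum being over the $D$ regions that contain
row $j$.
\smallskip

Proposition~\ref{prop:upper} will follow from three lemmas. Each of them holds
for every choice of the thresholds, subject to the conditions stated.

\begin{lemma}\label{lem:balanced}
If $w$ is large enough in terms of $N$, then every play of \ALG{} is balanced.
\end{lemma}

The second lemma says that Spoiler cannot exhaust the colors at a location that
he has fixed in advance.

\begin{lemma}\label{lem:pinned}
For every $N\geq12$ and $\delta>0$ there is an $\eta>0$ such that the following
holds in every balanced play with $w\geq1/\eta$ and $e\leq\eta w$. Let $y$ lie in
the closure of the middle row of a region and be pinned at time $s$. Suppose
that $a_s(y)\geq\delta w$, and that all but at most $\eta w$ of the points
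$x\in W(y)$ presented after time $s$ satisfy $|L(x)\setminus A(x)|\leq\eta w$.
Then $a(y)>\eta w$.
\end{lemma}

The third lemma is the only place where the bias is needed.

\begin{lemma}\label{lem:run}
There are $N\geq12$ and $\eta>0$ such that in a balanced play with $w\geq1/\eta$
and $e,m_0\leq\eta w$, no location $y$ satisfies $a(y+i)\leq\eta w$ for all
integers $i$ with $|i|\leq2N$.
\end{lemma}

The proofs of the last two lemmas rest on three facts about a balanced play. In
these facts a region is fixed, and a \emph{central} interval is a closed
interval of length $1$ lying within distance $3$ of its middle row.

\begin{fact}\label{fact:echo}
A row contains at most $20\sqrt{\rho w}+e+w^{2/3}$ points that are $\rho$-echoes.
\end{fact}

\begin{proof}
Let $h=10\sqrt{\rho w}$. At most $h+e$ points of the row have $|L(x)|\leq h$. For
each of the others, \eqref{eq:mu} gives $\mu_x(S(x))\leq100\rho/h$ in test (T3).
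So $\sum_x\mu_x(S(x))\leq 2h+e$.
\end{proof}

The next fact says that the colors available across a unit interval cannot be
confined to a set that is barely large enough for the points still to come.

\begin{fact}\label{fact:tight}
For every $\delta\in(0,1)$ there is an $\eta>0$, not depending on $N$, such that
the following holds for $w\geq1/\eta$ and $e\leq\eta w$. Let $U$ be a central
interval, $t$ a time, and $S$ any set of colors with $|S|\leq f_t(U)+\eta w$.
Then fewer than $\delta w$ points $x\in U$ of the play satisfy
$|V_t(x)\setminus S|\leq\eta w$.
\end{fact}

\begin{proof}
Let $q=\lceil10^7/\delta^2\rceil$, $\eta=\delta/(1000q)$ and
$b=\lfloor\delta w/(2q)\rfloor$. Call a point $x\in U$ \emph{tight} if
$|V_t(x)\setminus S|\leq\eta w$. A tight point has $a_t(x)\leq f_t(U)+2\eta w$,
and all points of $U$ lie in $W(x)$. So \eqref{eq:level} gives
\begin{equation}\label{eq:tight}
f_t(W(x)\setminus U)+u(x)+r_t(x)\leq3\eta w.
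\end{equation}
It also gives $a_t(x)\geq|S|-2\eta w$, hence $|S\setminus V_t(x)|\leq3\eta w$.
Thus any two tight points satisfy $|V_t(x)\setminus V_t(x')|\leq4\eta w$.

Let $x<x'$ be tight, with at least $b$ points in $(x,x']$. Put $I=(x-1,x'-1)$ and
$J=(x+1,x'+1)$. We claim that $I$ and $J$ share at least $b-7\eta w$ colors. At
the end of the play $(x',x'+1)$ contains at least $w-u(x')$ points, while
$(x',x+1)$ contains at most $w-b$. So $n(J)\geq b-u(x')$. The interval $J$ lies
in $W(x')\setminus U$. By \eqref{eq:tight} for $x'$, at time $t$ at least
$b-3\eta w$ colors occur in $J$ and nowhere else in $W(x')$. These colors are not
in $V_t(x')$, so all but $4\eta w$ of them are not in $V_t(x)$ either. Those must
occur in $W(x)\setminus W(x')$, hence in $I$. This proves the claim.

Suppose that there are at least $\delta w$ tight points. Choose $q+1$ of them so
that the claim applies to each two consecutive ones. The $q$ intervals $I$ are
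disjoint and lie in $U-1$, and the $q$ intervals $J$ are disjoint and lie in
$U+1$. So at least $q/2$ of the pairs have $n(I)+n(J)\leq\rho$, where
$\rho=\lceil4w/q\rceil\leq5w/q$. For such a pair $J=I+2$, and the later of two
equally colored points of $I$ and $J$ is a $\rho$-echo. This yields at least
$\frac q2(b-7\eta w)>\delta w/5$ echoes in four rows. But Fact~\ref{fact:echo}
allows only $4(20w\sqrt{5/q}+\eta w+w^{2/3})<\delta w/10$.
\end{proof}

The last fact says that if many colors are available to many future points,
then a constant fraction of them is still available when these points arrive.

\begin{fact}\label{fact:survive}
For every $N\geq12$ and $\delta\in(0,1)$ there is a $\theta>0$ such that the
following holds for $w\geq1/\theta$ and $e\leq\theta w$. Let $T$ be the set of
all colors, or a set $\Gamma_s(J)$ for an interval $J$ in the region. Let $X$ and
$Y$ be sets of points presented after time $s$, each contained in a central
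interval. If
\[
\sum_{x\in X,\,p\in Y}|T\cap V_s(x)\cap V_s(p)|\geq\delta w^3,
\quad\text{then}\quad
\sum_{x\in X,\,p\in Y}|T\cap L(x)\cap L(p)|\geq\theta w^3.
\]
\end{fact}

\begin{proof}
Implied constants depend on $N$ and $\delta$ only. For a color $c$, the points
$x\in X$ with $c\in V_s(x)$ are consecutive in the left-to-right order of $X$,
and likewise for $Y$. There are at most $2w$ colors and $|X|,|Y|\leq w$. So for
at least $\delta w/2$ colors of $T$ both of these runs have at least $\delta w/4$
points. Cut $X$ and $Y$ into blocks of $b=\lfloor\delta w/8\rfloor$ consecutive
points, ignoring remainders. Each such run contains a block. Hence there are
blocks $X'\subseteq X$ and $Y'\subseteq Y$ for which
\[
S=T\cap\bigcap_{x\in X'\cup Y'}V_s(x)
\]
has $\Omega(w)$ elements. This set is simple at time $s$.

Apply test (T2) to $S$ with $h=\lfloor b/12\rfloor$. Divide the time after $s$
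into $O(1)$ periods of at most $h/40$ rounds. Suppose that at the start of a
period $\ell$ colors of $S$ have not yet been given to a point considered by the
test. By \eqref{eq:mu} the sum of $\mu_x(S(x))$ over the period is at most
$\ell/2$, so at least $\ell/2-w^{2/3}$ such colors remain at its end. Thus there
is a set $K\subseteq S$ of $\Omega(w)$ colors which after time $s$ are given,
within the region, only to points $z$ with $|L(z)|<h$.

Let $c\in K$ and $x\in X'$. If $c\notin L(x)$, then one of these points $z$ has
color $c$, lies in $W(x)$, and precedes $x$ in time. The windows of $X'$ lie in
an open interval of length $3$, which contains at most three points of color
$c$. By Fact~\ref{fact:basic} each such $z$ is in conflict with fewer than $h+e$
later points. For small $\theta$ we have $3(h+e)\leq b/2$, so $c$ is in the lists
of at least $b/2$ points of $X'$. The same holds for $Y'$. Therefore the second
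sum is at least $|K|b^2/4=\Omega(w^3)$.
\end{proof}

We now prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
If the color of $x$ were drawn from $\mu_x$, each $\xi(x)$ would have mean zero.
The expected new value of every $\Phi_R$, and hence of every $\varphi_{j,R}$,
would equal the old one. So the choice of \ALG{} does not increase
$\sum_R\varphi_{j,R}$. This sum starts at $D$ and its terms are positive. Hence
$\varphi_{j,R}\leq D$ and $\Phi_R=\prod_j\varphi_{j,R}\leq D^D$ at all times.

Each product in the definition of $\Phi_R$ is therefore at most $2MD^D$. We have
$\ln(1+z)\geq z-z^2$ for $|z|\leq\frac12$, and a region has at most $Dw$ points.
So for every test and at every time
\[
\Big|\sum_x\xi(x)\Big|\leq\sqrt w\,\big(D+\ln(2MD^D)\big)=O(\sqrt w\log w).
\]
For large $w$ this is at most $\frac12w^{2/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pinned}]
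Suppose that the lemma fails for some $N$ and $\delta$, and take a sequence of
counterexamples with $\eta\to0$. Asymptotic notation refers to this sequence,
and we pass to subsequences when needed. The argument is symmetric in left and
right, as it uses the distributions $\mu_x$ only through \eqref{eq:mu} and tests
(T1)--(T3).

Since $a(y)=o(w)$, identity \eqref{eq:level} gives $u(y)+r(y)=o(w)$, and then
\begin{equation}\label{eq:perfect}
a_t(y)=f_t(W(y))+o(w)\qquad\text{for all }t.
\end{equation}
Let $s\leq t<t'$, let $S$ be simple at time $t$, and let $J\subseteq W(y)$ be an
open interval with ends pinned at time $t$. If $E$ is the set of points of $J$
presented during $(t,t']$, then test (T1) and \eqref{eq:mu} give
\begin{equation}\label{eq:use}
\sum_{x\in E}|L(x)\cap S|\leq
10w\cdot|\{x\in E:\text{the color of $x$ is in }S\}|+o(w^2).
\end{equation}

\head{Step 1.}
We claim that, uniformly in $t\geq s$,
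\begin{equation}\label{eq:inside}
\sum_x|V_t(x)\setminus V_t(y)|=o(w^2),
\end{equation}
where $x$ runs over the points of $W(y)$ presented after time $t$.

Let $T=\Gamma_t(W(y))$. Each of these points with a color in $T$ is a repeat in
$W(y)$, so \eqref{eq:use} gives $\sum_x|L(x)\cap T|=o(w^2)$. Let $E$ consist of
those of the points that lie on one fixed side of $y$. For $c\in T$ let $d(c)$
count the $x\in E$ with $c\in V_t(x)$. Fact~\ref{fact:survive} with $X=Y=E$ shows
that $\sum_{c\in T}d(c)^2=o(w^3)$. By the Cauchy--Schwarz inequality
$\sum_{c\in T}d(c)=o(w^2)$. Adding the two sides gives \eqref{eq:inside}.

\head{Step 2.}
We find two large sets of points in $W(y)$ with no conflict between them. For
$t\geq s$ and $z\in[y-1,y]$ put
\[
g_t(z)=\min\big\{f_t((y-1,z)),\ f_t((z+1,y+1))\big\}.
\]
As $z$ goes from $y-1$ to $y$, the first count grows from $0$ and the second
falls to $0$, in unit steps. So for $t=s$ and some $z$ they differ by at most
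$1$. Suppose that $\max_zg_s(z)=o(w)$. For this $z$ the interval $U=[z,z+1]$ then
contains all but $o(w)$ of the points presented in $W(y)$ after time $s$. By
\eqref{eq:perfect} we have $|V_s(y)|=f_s(U)+o(w)$, and so $f_s(U)=\Omega(w)$. Now
\eqref{eq:inside} contradicts Fact~\ref{fact:tight} with $S=V_s(y)$.

We may thus assume that $\max_zg_s(z)=\Omega(w)$, and that one of two cases
holds.
\begin{enumerate}[label=(\alph*)]
\item There are $t_0\geq s$ and $z$ pinned at time $t_0$ with
$g_{t_0}(z)=\Omega(w)$.
\item Uniformly over all $t\geq s$ and all $z'$ pinned at time $t$ we have
$g_t(z')=o(w)$. In this case put $t_0=s$ and take any $z$ with $g_s(z)=\Omega(w)$.
\end{enumerate}
Let $t'$ be the first time at which one of $(y-1,z)$ and $(z+1,y+1)$ has received
at least $g_{t_0}(z)/2$ points since $t_0$. By symmetry let it be the left
interval. Let $X$ be the set of points of $(y-1,z)$ presented during $(t_0,t']$,
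and let $Y$ be the set of points of $(z+1,y+1)$ presented after $t'$. Both sets
have size $\Omega(w)$.

\head{Step 3.}
We show that the points of $X$ mostly receive colors already lost for $Y$. Fix a
small constant $\beta>0$. Divide $(t_0,t']$ into boundedly many periods of at
most $\beta w$ rounds, at times $t_0<t_1<\dots<t_\ell=t'$. For $x\in X$ presented
during $(t_i,t_{i+1}]$ put $\tau(x)=t_i$. By \eqref{eq:inside} we can discard
$o(w)$ points of $Y$ so that the remaining points $p$, which we call \emph{good},
uniformly satisfy
\[
|V_{t_i}(p)\setminus V_{t_i}(y)|=o(w)\qquad\text{for }i=0,\ldots,\ell.
\]
We claim that for every good $p$
\begin{equation}\label{eq:lost}
|\{x\in X:\text{the color of $x$ is in }V_{\tau(x)}(p)\}|\leq80\sqrt\beta\,w+o(w).
\end{equation}
The points of $X$ have distinct colors. Let $x$ be counted in \eqref{eq:lost},
with color $c$ and $\tau(x)=t_i$. Then $c\notin V_{t_{i+1}}(y)$. So, with $o(w)$
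exceptions, $c\notin V_{t_{i+1}}(p)$. This means that a point of $W(p)$ received
$c$ in the same period. It is not $x$, because $x<z<p-1$. The later of the two
points is a $\lfloor\beta w\rfloor$-echo in $(y-1,y+2)$. This interval meets at
most four rows, so Fact~\ref{fact:echo} gives \eqref{eq:lost}.

\head{Step 4.}
Assume case (a), and let $p$ be good. By \eqref{eq:level} we have
$a_{t_0}(p)\geq f_{t_0}((y,y+1))-e$. Together with \eqref{eq:perfect} this shows
that $S=V_{t_0}(y)\setminus V_{t_0}(p)$ satisfies
\[
|S|=a_{t_0}(y)-a_{t_0}(p)+o(w)\leq f_{t_0}([y-1,y])+o(w).
\]
By Fact~\ref{fact:tight}, at least half of the points $x\in X$ have
$|V_{t_0}(x)\setminus S|=\Omega(w)$. A color of $V_{t_0}(x)\setminus S$ lies in
$V_{t_0}(p)$ or outside $V_{t_0}(y)$. So \eqref{eq:inside} gives
$\sum_{x\in X}|V_{t_0}(x)\cap V_{t_0}(p)|=\Omega(w^2)$. Summing over the good
points and applying Fact~\ref{fact:survive}, we obtain
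\[
\sum_{p\text{ good}}\ \sum_{x\in X}|L(x)\cap L(p)|\geq\theta w^3,
\]
where $\theta>0$ does not depend on $\beta$.

On the other hand $L(p)\subseteq V_{\tau(x)}(p)$. Since $z$ is pinned, we may
apply \eqref{eq:use} in each period with $J=(y-1,z)$ and $S=V_{t_i}(p)$. By
\eqref{eq:lost} the same sum is at most $800\sqrt\beta\,w^3+o(w^3)$. For small
$\beta$ this is a contradiction.

\head{Step 5.}
Assume case (b). Take a good point $p$ with at least $|Y|/2$ points of $Y$ to its
right. Let $t$ be one of the $t_i$, and let $z'$ be the largest location below
$p-1$ that is pinned at time $t$. Then $z'\geq y-1$. The interval $(z'+1,y+1)$
receives $\Omega(w)$ points after time $t$, so (b) gives $f_t((y-1,z'))=o(w)$. At
time $t$ the windows $W(p)$ and $W(z'+1)$ contain the same points, with at most
one exception. By \eqref{eq:level} and \eqref{eq:perfect},
\[
a_t(p)\geq a_t(z'+1)-1\geq f_t((z',y+1))-o(w)=a_t(y)-o(w).
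\]
As $p$ is good, it follows that $|V_t(y)\setminus V_t(p)|=o(w)$. Every $x\in X$
that is not a repeat in $W(y)$ has its color in $V_{\tau(x)}(y)$. Hence the
left-hand side of \eqref{eq:lost} equals $|X|-o(w)$. For small $\beta$ this is
again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
Let $\eta^*\leq10^{-4}$ be a constant given by Fact~\ref{fact:tight} for
$\delta=1/10$. Put $N=\lceil1000/\eta^*\rceil$ and $\beta=\eta^*/100$. Suppose
that the lemma fails for this $N$, and take a sequence of counterexamples with
$\eta\to0$. A small enough shift of a location does not increase its level. So
we may assume that $y+\Z$ contains no integer and no point.

Novel points in $(y,y+N)$ have distinct colors, so there are at most $2w$ of
them. This interval contains at least $N/3$ disjoint pairs of rows, each formed
by a row $[i,i+1)$ with $i$ odd and the next row. One pair contains at most
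$6w/N$ novel points. Replace $y$ by its integer translate in the first row of
this pair, and work in the region with this middle row. Now $\lfloor y\rfloor$ is
odd, and $a(y+i)=o(w)$ for $|i|\leq N$.

Put $H_i=(y+i,y+i+1)$ for $|i|\leq N$. By \eqref{eq:level}, each $H_i$ contains
$w-o(w)$ points, and all but $o(w)$ colors occur exactly once in each
$H_{i-1}\cup H_i$. Call a color \emph{even} if it occurs in precisely the $H_i$
with even $i$, and \emph{odd} if it occurs in precisely those with odd $i$. There
are $w-o(w)$ colors of each kind. The remaining $o(w)$ colors are
\emph{irregular}. We will show that $n(H_0)\leq0.9w$, which is a contradiction.

Divide the time into boundedly many periods of at most $\beta w$ rounds. Consider
a period starting at time $t$. Let $y^-<y<y^+$ be the nearest locations on the
two sides of $y$ that are pinned at time $t$. A point of $H_0$ presented in this
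period is called a \emph{left}, \emph{inner} or \emph{right} point according as
it lies in $(y,y^+)$, in $(y^+,y^-+1)$ or in $(y^-+1,y+1)$.

\head{Inner points.}
Let $S_t$ be the union of the sets $\Gamma_t(H_i)$ with odd $i$. It is simple at
time $t$. An inner point of this period with a color in $S_t$ has an irregular
color. Tests (T1) and (T4), together with \eqref{eq:allowed} and \eqref{eq:mu},
give
\[
\sum_{x\text{ inner}}|L(x)\cap S_t|=o(w^2),\qquad
\sum_{x\in H_0}|L(x)\cap Z(x)|\leq\frac{60w^2}N+o(w^2),
\]
where $t$ always denotes the start of the period of $x$.

Let $x$ be an inner point and consider a color in the final set $V(x)$. It
belongs to $L(x)$ and does not occur in $H_0$, so it is irregular or odd. If it
is odd, then it lies in $Z(x)$, or it lies in $S_t$, or it is used during the
period of $x$. Therefore
\[
\sum_{x\text{ inner}}a(x)\leq\Big(\frac{60}N+\beta+o(1)\Big)w^2
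\leq\big(0.07\eta^*+o(1)\big)w^2.
\]
So at most $w/10$ inner points have $a(x)>\eta^*w$. By Fact~\ref{fact:tight},
applied at the end of the play with $S=\emptyset$, fewer than $w/10$ points of
$H_0$ have $a(x)\leq\eta^*w$. There are thus at most $w/5$ inner points.

\head{Left and right points.}
A left point $x$ has $\lfloor x\rfloor$ odd, and at time $t$ the interval
$(x+k,x+k+1)$ contains the same points as $H_k$. A right point $x$ has
$\lfloor x\rfloor$ even, and at time $t$ this interval contains the same points
as $H_{k+1}$. In both cases:
\begin{itemize}
\item[$(*)$] a point of $(x-N,x+N)$ that is present at time $t$ lies in an
interval marked for $x$ if and only if it lies in some $H_i$ with $i$ even.
\end{itemize}

Let $x$ be a left point that is followed in time by at least $w/8$ further left
points. All of these lie in $(y,y^+)$, because $y^+$ can only decrease. The
points present in $H_{-1}$ at time $t$ lie in $[y^+-1,y)$. So
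$n_t(H_{-1})\leq7w/8$. Hence at least $w/8-\beta w-o(w)$ odd colors are absent
from $\Gamma_t(H_{-1})$ and are not used during the period. They belong to
$L(x)$, and by $(*)$ they occur in no marked interval when $x$ arrives. By
\eqref{eq:allowed} all but $o(w)$ of them are allowed, so $x$ is biased. The same
argument, with $H_1$ in place of $H_{-1}$, works for right points. Thus all but
at most $w/4+2$ of the left and right points are biased.

The interval $H_0$ lies in two rows. By test (T5), at most $2w/5+o(w)$ of its
biased points receive a color outside $B(x)$.

Finally, let $x$ be a left or right point with a color $c\in B(x)$. If $x$ is not
novel, then $c$ occurs on an earlier point in an unmarked interval. If that
point belongs to the period of $x$, then $x$ is a $\lfloor\beta w\rfloor$-echo.
Otherwise it lies in an odd $H_i$ by $(*)$, and $c$ is irregular. By
Fact~\ref{fact:echo} there are at most $6w/N+40\sqrt\beta\,w+o(w)$ such points
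$x$. Altogether
\[
n(H_0)\leq\Big(\frac15+\frac14+\frac25+\frac6N+40\sqrt\beta+o(1)\Big)w\leq0.9w.
\qedhere
\]
\end{proof}

It remains to choose the parameters and to put the lemmas together.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $N$ and $\eta<1$ from Lemma~\ref{lem:run}, and put $\delta_0=\eta/10$. For
$0\leq j<2N$ let $\eta_j$ be given by Lemma~\ref{lem:pinned} for $N$ and
$\delta_j/2$, and put
\[
\delta_{j+1}=\min\{\delta_j,\eta_j\}/100,\qquad m_j=\lfloor\delta_jw\rfloor.
\]
Let $w$ be large, let $e=\lfloor\delta_{2N}w\rfloor$, and run \ALG{} with $2w-e$
colors. By \eqref{eq:allowed} it can color every point whose list is not empty.
By Lemma~\ref{lem:balanced} the play is balanced.

\smallskip\noindent\emph{Claim.}
Let $0\leq j<2N$. If $a(y)\leq10\delta_{j+1}w$, then $a(y-1)$ and $a(y+1)$ are at
most $10\delta_jw$.
\smallskip

Suppose that $a(y+1)>10\delta_jw$; the argument for $y-1$ is its mirror image.
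Write $m=m_j$ and work in the region whose middle row contains $y$. The level of
$y$ falls in unit steps, so there is a time $s$ with $a_s(y)=m-1$. Let
$y'\leq y$ be the largest such location pinned at time $s$. We show that $y'$
contradicts Lemma~\ref{lem:pinned}.

At time $s$ the region has no point in $(y',y]+\Z$. Hence
$m-1\leq a_s(y')\leq m$. Also $n((y',y])\leq f_s(W(y))\leq m+e$. Consider a point
$x\in(y'+1,y+1)$. It is presented after time $s$, and
$W(x)\subseteq(y',y]\cup W(y+1)$. Therefore
\[
|L(x)|\geq a(y+1)-(m+e)\geq4m.
\]
So $m(x)\geq m$, and no color still available at $y$ is allowed for $x$. Thus $x$
is a repeat in $W(y)$. The number of such points is at most
$r(y)\leq a(y)+e\leq11\delta_{j+1}w$. Since $W(y)\setminus W(y')=[y'+1,y+1)$, we
get
\[
a(y')\leq a(y)+11\delta_{j+1}w+1\leq22\delta_{j+1}w\leq\eta_jw.
\]

Now let $x\in W(y')$ be presented after time $s$. If $|L(x)|\geq4m$, then as
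before $x$ is a repeat in $W(y')$. There are at most $a(y')+e\leq\eta_jw$ such
points. If $|L(x)|<4m$, then $m(x)\leq\delta_{j+1}w$, and \eqref{eq:allowed} gives
$|L(x)\setminus A(x)|\leq\eta_jw$. As $a_s(y')\geq\delta_jw/2$,
Lemma~\ref{lem:pinned} yields $a(y')>\eta_jw$. This contradiction proves the
claim.
\smallskip

Suppose that Spoiler presents a point $y$ with an empty list. In the play that
ends just before this round we have $a(y)=0$. Applying the claim repeatedly, we
obtain
\[
a(y+i)\leq10\delta_{2N-|i|}w\leq\eta w\qquad\text{for all }|i|\leq2N.
\]
This contradicts Lemma~\ref{lem:run}. So \ALG{} never runs out of colors, which
proves Proposition~\ref{prop:upper} with $\delta=\delta_{2N}$, and with it
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
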